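# Necessity of the addition theorems and the logarithmic Stäckel systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every integral of a Stäckel system which is algebraic in the momenta comes from an addition theorem on a commutative algebraic group. We then list all separated relations compatible with the logarithmic addition theorem: cyclic relations, the conics of Tsiganov's construction, and one further family. The number of degrees of freedom, the degrees of the integrals and the analytic coefficients of the system are arbitrary.

## 1 Introduction

Near a regular point of a completely integrable system, the angle variables $\omega_2,\dots,\omega_n$ conjugate to $H_2,\dots,H_n$ commute with the Hamiltonian $H_1$. They are usually transcendental in the momenta. The problem of superintegrability is to decide which functions of them are algebraic.

For a Stäckel system each angle is a sum of $n$ one-variable integrals. Tsiganov [1] assumed that these are logarithmic integrals on conics, added them, and obtained polynomial integrals of motion. He showed that Drach's list is complete within this class, for $n=2$ and cubic integrals, and observed that almost all known examples arise in this way. The construction was developed further in [2, 3, 4], including elliptic and hyperelliptic curves. These constructions give sufficient conditions: the addition theorem is assumed.

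Necessary conditions have been studied mainly for particular coordinate systems on the plane [5, 6, 7]. For vector fields with separated rational coefficients, see [8].

Here we assume neither the addition theorem nor the form of the curves, and we prove the following.

- All algebraic integrals come from one addition law (Proposition 1).
- A non-cyclic separated relation is algebraic unless it contributes only to the vector part of that law (Proposition 2).
- The relations that can enter a logarithmic law form three explicit families. This gives the exact number of logarithmic integrals of any Stäckel system (Propositions 3 and 4).

## 2 The Stäckel systems

On a small polydisc in $\mathbb C^n$ consider the separated relations
$$p_j^2=P_j(q_j,H)=\sum_{i=1}^n H_iS_{ij}(q_j)-U_j(q_j),\qquad \det S\ne0, \tag{2.1}$$
with holomorphic coefficients. The metric of $H_1$ is assumed nondegenerate, that is, $\mathrm g_j=(S^{-1})_{j1}\not\equiv0$ for all $j$. Write $\partial_j$ for $\partial/\partial q_j$ at fixed $H$. The Hamiltonian vector fields are
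$$D_i=2\sum_j (S^{-1})_{ji}\,p_j\partial_j,\qquad\text{so that}\qquad \partial_j=\sum_i\frac{S_{ij}}{2p_j}D_i .$$

Let $M$ be the field of meromorphic functions of $q$, and $M_j$ that of $q_j$. Let $\Omega$ be an algebraic closure of $M(p)$, and let $k\subset\Omega$ be the algebraic closure of $\mathbb C(H)$. The fields $k$ and $M$ are linearly disjoint over $\mathbb C$, and $k$ is the field of common constants of the $\partial_j$ in $\Omega$.

The *algebraic integrals* form the field $\mathcal F=\{K\in\Omega: D_1K=0\}$. It contains all polynomial and rational integrals. Let $r$ be the largest number of its elements that are functionally independent together with $H_1,\dots,H_n$.

We call $q_j$ *cyclic* if the coefficients of $P_j$ are constant multiples of one function. We then choose this coordinate so that $P_j$ does not depend on it, and hence $p_j\in k$.

For non-cyclic $q_j$, the polynomial $P_j$ is irreducible in $M[H]$ and divides no nonzero element of $\mathbb C[H]$. Its valuation is therefore unramified in $kM$. Different $P_j$ are not proportional, so $kM(p)$ has an automorphism $\sigma_j$ over $kM$ which changes the sign of $p_j$ only.

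### 2.1 Addition theorems and algebraic integrals

We identify a row $c\in k^n$ with the derivation $\sum c_i\,\partial/\partial H_i$, taken at fixed $q$. Then
$$c(p_j)=\frac{c(P_j)}{2p_j},\qquad \sum_i c_i\omega_i=\sum_j\int c(p_j)\,dq_j .$$

An *addition law of rank $s$* consists of:

- a connected commutative algebraic group $G$ of dimension $s$ over $k$, with a basis $\theta_1,\dots,\theta_s$ of invariant forms;
- linearly independent rows $c_1,\dots,c_s$ with $c_a(H_1)=0$;
- points $\gamma_j\in G(kM_j(p_j))$ such that
$$\gamma_j^*\theta_a=c_a(p_j)\,dq_j. \tag{2.2}$$

Put $\gamma=\gamma_1+\dots+\gamma_n$. Then $\gamma^*\theta_a=\sum_i c_{ai}\,d\omega_i$ at fixed $H$, so the coordinates of $\gamma$ provide $s$ additional independent integrals. The logarithmic addition theorem of [1] is the case $G=\mathbb G_m$.

**Proposition 1.** *Every system (2.1) has an addition law of rank $r$, and every algebraic integral is an algebraic function of $H$ and $\gamma$. In particular, $r$ is the largest rank of an addition law.*

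The proof occupies Sections 2.2–2.4. Commutative groups play a similar role in the differential algebra of algebraic vector fields, going back to [9]. Our coefficients need not satisfy any algebraic or differential equation, so we use instead the algebraic dependence on $H$.

### 2.2 Integrals with values in a group

For maximally superintegrable geodesic flows and polynomial integrals, the next lemma is due to Matveev [10]. Our proof adapts the differentiation argument of [11, 12].

**Lemma 1.** *For $K_1,\dots,K_N\in\mathcal F$, the transcendence degree of $k(K_1,\dots,K_N)$ over $k$ equals the rank of the matrix $(\partial_jK_a)$.*

*Proof.* Add $H_1,\dots,H_n$ to the list. Realize all these functions on a polydisc $\mathcal U$ in the variables $(q,H)$, on which their Jacobian has constant rank $\rho$ and $\mathrm g_jp_j\neq0$. Let $V_m$ be the space of functions given by polynomials of degree at most $m$ in them. It suffices to show that $\dim V_m=O(m^\rho)$.

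Call $D_1$ and the $\partial/\partial H_i$ the basic fields. Together with
$$[\partial/\partial H_i,D_1]=\sum_j \mathrm g_jS_{ij}\,p_j^{-1}\partial_j$$
they span the tangent space. The $K_a$ are constant along $D_1$, and algebraic of bounded degree along the other basic fields. After shrinking $\mathcal U$, there is therefore a number $d$ with the following property. On an integral curve of a basic field, an element of $V_m$ either vanishes identically or has zeros of order at most $dm$.

Suppose that $\dim V_m>\binom{2ndm+\rho}{\rho}$. Elements of $V_m$ depend on only $\rho$ local coordinates. Linear algebra over the meromorphic functions thus gives a nonzero holomorphic function $\varphi(\xi,\zeta)$, with $\varphi(\xi,\cdot)\in V_m$, which vanishes to order greater than $2ndm$ along the diagonal $Z_0$ of $\mathcal U\times \mathcal U$.

We construct connected submanifolds $Z_1,\dots,Z_{2n}$, each submersive over both factors. If $Z_l$ is not open, some basic field acting on $\zeta$ is not tangent to it, because the brackets of the basic fields span. Sweeping out a small piece of $Z_l$ by this field gives $Z_{l+1}$, of dimension one higher.

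Let $s_l$ be the order of $\varphi$ along $Z_l$. The $\xi$-directions span the normal space of $Z_{l+1}$. Hence some $\xi$-derivative $\psi$ of $\varphi$, of order $s_{l+1}$, is not identically zero on $Z_{l+1}$. We have $\psi(\xi,\cdot)\in V_m$, and $\psi$ vanishes to order at least $s_l-s_{l+1}$ along $Z_l$. Restriction to a general sweeping curve gives $s_l-s_{l+1}\le dm$.

Since $Z_{2n}$ is open, $s_{2n}=0$. Thus $s_0\le 2ndm$, a contradiction. ∎

Let $J$ be a connected commutative algebraic group over $k$. For $x\in J(\Omega)$, let $\ell_jx\in \operatorname{Lie}J\otimes_k\Omega$ be the derivative $\partial_jx$ translated to the origin. It is additive in $x$, and $\partial_i\ell_jx=\partial_j\ell_ix$. We call $x$ an *integral* if $x\in J(\mathcal F)$, or equivalently
$$\sum_j \mathrm g_jp_j\,\ell_jx=0. \tag{2.3}$$

A linear map $\eta:\operatorname{Lie}J\to k^s$ is *reduced* if its kernel contains the Lie algebra of no algebraic subgroup of positive dimension. A reduced map is injective on the Lie algebra of the maximal vector subgroup.

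**Lemma 2.** *Let $x$ be an integral, and let $W$ be its Zariski closure over $k$.*

*(a) If $\eta$ is reduced and $\eta(\ell_jx)=0$ for all $j$, then $x\in J(k)$.*

*(b) Suppose that $x=\sum x_j$ with $\ell_ix_j=0$ for $i\ne j$. Then $W$ is a coset of a connected subgroup $G$, whose dimension is the rank of $\ell_1x,\dots,\ell_nx$. Each $x_j$ lies in a coset of $G$.*

*Proof.* By Lemma 1, the $\ell_jx$ span the translated tangent space $\Lambda$ of $W$ at $x$. The subgroup generated by $W-W$ is the image of a sum of finitely many copies of $W-W$. Its Lie algebra is therefore the smallest subspace defined over $k$ that contains $\Lambda$. This proves (a).

In (b), all coefficients in (2.3) are nonzero. For each $j$, the space $\Lambda$ is thus spanned by the vectors $\ell_ix_i$ with $i\neq j$, which are killed by $\partial_j$. So $\Lambda$ is defined over $k$, and the subgroup generated by $W-W$ has the same dimension as $W$. Finally, $\ell_jx_j\in\Lambda$, so $x_j$ is constant modulo this subgroup. ∎

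### 2.3 Dependence on the separation constants

Let $\mathcal R=(k\otimes M)[p]$ be the subring of $\Omega$ generated by $k$, $M$ and the momenta.

**Lemma 3.** *Let $\eta$ be reduced and $x\in J(kM(p))$. If all $p_j\,\eta(\ell_jx)$ have components in $\mathcal R$, then $x\in J(\mathcal R)$.*

*Proof.* Replace $k$ by a sufficiently large finite extension of $\mathbb C(H)$. Then $\mathcal R$ is regular, being finite étale over a localization of $M[p]$. By Weil's extension theorem for maps into algebraic groups, it suffices to show that $x$ is regular at each prime $\mathfrak p$ of height one.

Let $\varpi$ generate $\mathfrak p\cap M[H]$, and normalize one of its coefficients to be 1. Nonzero elements of $\mathbb C[H]$ are units in $\mathcal R$, so $\partial_j\varpi\neq0$ for some $j$. By the normalization, $\varpi$ does not divide $\partial_j\varpi$.

The derivation $\delta=p_j\partial_j$ preserves $\mathcal R$ but not $\mathfrak p$. Indeed, if $p_j\notin\mathfrak p$, then $\delta\varpi\notin\mathfrak p$. If $p_j\in\mathfrak p$, then $\varpi$ is proportional to $P_j$ and $\delta p_j=\frac12\partial_jP_j\notin\mathfrak p$. So $\delta$ sends a uniformizer to a unit.

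The group $J$ is an extension of an abelian variety by $\mathbb G_m^a\times\mathbb G_a^b$. The image of $x$ in the abelian variety is regular at $\mathfrak p$ and lifts to a regular point of $J$. Subtracting this lift leaves a point $(z,w)$ of $\mathbb G_m^a\times\mathbb G_a^b$ for which $\eta(\delta z/z,\delta w)$ is regular.

A pole of $w$ would give a pole of order at least two, since $\eta$ is injective on the vector part. So $w$ is regular. The residue now shows that $\eta$ kills the cocharacter $\operatorname{ord}z$. As $\eta$ is reduced, $\operatorname{ord}z=0$. ∎

**Lemma 4.** *Let $q_j$ be non-cyclic. Let $z$ be a point of a semiabelian variety over $k$, with values in $(k\otimes M)[p_j]$, such that $\sigma_jz=-z$.*

*(a) The point $z$ is algebraic over $k(P_j/s)$ for every nonzero coefficient $s$ of $P_j$.*

*(b) Suppose that $z^*\theta=c(p_j)\,dq_j\ne0$ for an invariant form $\theta$. Then there is a coordinate $\lambda\in M_j$ in which the $j$-th relation has algebraic coefficients, and $z$ is algebraic over $k(\lambda)$.*

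*Proof.* (a) Write $P_j=\sum_{i=0}^nH_is_i$ with $H_0=1$, and put $\Phi=P_j/s$. The point $z$ involves finitely many elements of $M$. Hence it defines a morphism on the variety
$$X=\{\tau^2=\Phi\}\subset T_k\times\mathbb A^1,$$
where $T$ is a smooth irreducible variety over $\mathbb C$. We have passed to an étale cover on which $s$ is an invertible square. This morphism is odd in $\tau$.

Let $s=s_i$ and choose $l\neq i$. Then $\Phi=H_l\,(H_i/H_l-b)$. Here $b$ is a nonconstant function on $T$, defined over the field $k_1$ generated by the ratios $H_m/H_l$ with $m\ne i$. Outside finitely many values algebraic over $k_1$, the map $b$ has a relative normal crossing compactification. The value $H_i/H_l$ is transcendental over $k_1$.

Identify $k$ abstractly with $\mathbb C$. By the preceding paragraph, $\Phi$ is a locally trivial topological fibration near the value $0$, and hence so is $\tau:X\to\mathbb A^1$.

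On the fibre $\tau=0$, the odd map $z$ takes values in the finite set of 2-torsion points. It therefore induces zero on the first homology of all nearby fibres. Pull-backs of invariant forms of a semiabelian variety are logarithmic, and a logarithmic form without periods vanishes [13]. So $z$ is locally constant on these fibres. This gives $dz\wedge d\Phi=0$, which proves (a).

(b) Now $z$ is nonconstant, so all the functions $P_j/s$ are algebraic over $k(z)$, a field of transcendence degree one over $k$. Take for $\lambda$ a nonconstant ratio of coefficients of $P_j$. Then $z$ and all such ratios are algebraic over $k(\lambda)$, and so is $z^*\theta/d\lambda$. The identity
$$(z^*\theta)^2=\frac{(c(P_j)/s)^2}{4P_j/s}\;s\,dq_j^2$$
shows that $s\,dq_j^2/d\lambda^2$ is algebraic over $k(\lambda)$. It belongs to $M$, so by linear disjointness it is algebraic over $\mathbb C(\lambda)$. These functions are the coefficients of the relation in the coordinate $\lambda$. ∎

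### 2.4 Construction of the addition law

**Step 1: closed forms.** By Lemma 1, $\mathcal F$ has transcendence degree $r$ over $k$. The commuting derivations $D_i$ preserve $\mathcal F$ and span its derivations over $k$. Choose a basis $E_1,\dots,E_r$ among their restrictions, and write $D_i=\sum_a c_{ai}E_a$ on $\mathcal F$.

Commuting with the $E_b$ shows that $c_{ai}\in k$. The rows $c_a$ are independent, and $c_{a1}=0$. The forms $\eta_a$ dual to the $E_a$ are closed and satisfy $\eta_a(\partial_j)=c_a(p_j)$. They are regular on a smooth affine model $Y$ of a finitely generated subfield of $\mathcal F$.

Finitely many closed regular 1-forms on such a variety are pull-backs of invariant forms under one morphism to a connected commutative algebraic group [14]. To see this, lift the semiabelian Albanese map of $Y$ to the universal vector extension. Its invariant forms represent all of $H^1_{dR}(Y)$ [13], and the exact remainders supply additional factors $\mathbb G_a$.

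We obtain a group $J$, a linear map $\eta:\operatorname{Lie}J\to k^r$ and an integral $x\in J(\mathcal F)$ with
$$\eta(\ell_jx)=v_j:=\bigl(c_1(p_j),\dots,c_r(p_j)\bigr). \tag{2.4}$$
Dividing $J$ by a subgroup makes $\eta$ reduced. All conjugates of $x$ over $kM(p)$ are integrals satisfying (2.4). Replacing $x$ by their sum and rescaling $\eta$, we may assume that $x\in J(kM(p))$. Lemma 3 then gives $x\in J(\mathcal R)$.

**Step 2: non-cyclic coordinates.** Let $\Sigma$ be the group generated by the $\sigma_j$, let $N$ be its order, and put $\chi_j(\sigma)=\sigma(p_j)/p_j$. For non-cyclic $q_j$ define
$$x_j=\sum_{\sigma\in\Sigma}\chi_j(\sigma)\,\sigma x .$$
This point has values in $(k\otimes M)[p_j]$ and is odd under $\sigma_j$. By (2.4),
$$\eta(\ell_ix_j)=N\delta_{ij}v_j .$$
Let $i\ne j$. By Lemma 4(a), $\partial_i$ kills the image of $x_j$ in the semiabelian quotient of $J$. So $\ell_ix_j$ lies both in the vector part and in $\ker\eta$, and must vanish. Thus $x_j\in J(kM_j(p_j))$.

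**Step 3: cyclic coordinates.** Let $q_j$ be cyclic, and let $x'$ be obtained from $x$ by a small shift of $q_j$. On a smaller polydisc, $x'-x$ is an integral with $\eta(\ell_i(x'-x))=0$ for all $i$. By Lemma 2(a), $\ell_ix'=\ell_ix$. Hence
$$\partial_i\ell_jx=\partial_j\ell_ix=0$$
for all $i$, and so $\ell_jx\in\operatorname{Lie}J$.

Define $x_j$ by freezing all coordinates except $q_j$, at general values, in the point $\sum_\sigma\sigma x\in J(k\otimes M)$. Then $\ell_jx_j=N\ell_jx$.

**Step 4: summation.** Summing the conjugates of (2.3) over $\Sigma$ gives
$$\sum_j\mathrm g_jp_j\,\ell_jx_j=0.$$
So $y=\sum x_j$ is an integral, with $\eta(\ell_jy)=Nv_j$. The $v_j$ span $\Omega^r$, while the rank of the $\ell_jy$ is at most $r$ by the definition of $r$.

By Lemma 2(b), the closure of $y$ is a coset of an $r$-dimensional subgroup $G$. The components of $\eta/N$ form a basis of invariant forms on $G$. Subtracting constants from the $x_j$ gives points $\gamma_j$ of $G$ satisfying (2.2). Finally, $k(\gamma)\subset\mathcal F$, and both fields have transcendence degree $r$ over $k$. Proposition 1 is proved. ∎

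### 2.5 Polynomial integrals and algebraic curves

**Proposition 2.** *Consider an addition law of rank $s$.*

*(a) If $G$ is a linear group, there are $s$ additional independent integrals polynomial in the momenta.*

*(b) If $q_j$ is non-cyclic and $\gamma_j$ is nonconstant modulo the maximal vector subgroup of $G$, then the $j$-th relation has algebraic coefficients in a suitable coordinate.*

*Proof.* Lemma 3 gives $\gamma_j\in G(\mathcal R)$.

In (a), the affine coordinates of $\gamma$ are integral over the normal ring $\mathbb C(H)\otimes_{\mathbb C[H]}M[p]$. Their monic minimal polynomials over $M(p)$ have coefficients in this ring. Applying $D_1$ shows that these coefficients are integrals. After multiplication by polynomials in $H$ they become polynomial in the momenta. The point $\gamma$ is algebraic over them and $H$, which proves (a).

In (b), the point $\gamma_j+\sigma_j\gamma_j$ is constant by (2.2). A translation makes $\gamma_j$ odd, and Lemma 4(b) applies. ∎

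## 3 The logarithmic addition theorem

If $G$ is a torus, condition (2.2) asks for solutions of
$$c(p)\,dq=d\log z,\qquad z\in kM_j(p), \tag{3.1}$$
for each separated relation. We omit the index $j$ where possible.

### 3.1 Classification

**Proposition 3.** *If (3.1) has a solution with $c(p)\ne0$, then in a suitable local coordinate $\lambda$, with conjugate momentum $p$, the relation has one of the following forms.*

| | relation | elementary factor $z$ | condition for (3.1) |
|---|---|---|---|
| I | $p^2=A$ | $e^{\kappa\lambda}$, $\kappa\in\mathbb C$ | $c(A)=2\kappa\sqrt A$ |
| II | $p^2=\dfrac{A-\lambda B}{w(\lambda)^2}\Bigl(\sum_i\dfrac{N_i}{t_i}\Bigr)^2$, $\deg w\le1$ | $\prod_i\Bigl(\dfrac{t_i-t}{t_i+t}\Bigr)^{N_i}$ | $c(A-\lambda B)=2\sqrt B\,w$ |
| III | $p^2=\dfrac{f\lambda^2+g\lambda+h}{w(\lambda)^2}$, $\deg w\le2$ | $wp+\dfrac{2f\lambda+g}{2\sqrt f}$ | $c(f\lambda^2+g\lambda+h)=2\sqrt f\,w$ |

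*Here $A,B$, respectively $f,g,h$, are linearly independent affine functions of $H$, and $w\ne0$ is a polynomial with constant coefficients. In row II,*
$$t=\sqrt{A/B-\lambda},\qquad t_i=\sqrt{\beta_i-\lambda},$$
*with finitely many distinct $\beta_i\in\mathbb C$ and nonzero integers $N_i$.*

*Up to a factor in $k$, a positive power of any solution $z$ is a product of integer powers of elementary factors. Each factor is written in a coordinate in which the relation has the displayed form.*

The last column follows by differentiation. In rows II and III one uses
$$d\log\frac{t_i-t}{t_i+t}=\frac{d\lambda}{t\,t_i},\qquad 
d\log\Bigl(wp+\frac{2f\lambda+g}{2\sqrt f}\Bigr)=\frac{\sqrt f\,d\lambda}{wp}. \tag{3.2}$$

For a cyclic coordinate, $z$ is proportional to $e^{\kappa q}$ with $\kappa=c(p)\in k$. This is algebraic in $H$ only if $\kappa$ is constant, which gives row I. From now on $q$ is non-cyclic.

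### 3.2 Reduction to a Pell equation

The product $z\,\sigma(z)$ lies in $k$, and we normalize it to be 1. Lemma 3 shows that $z=(a+bp)/2$ with $a,b\in k\otimes M$.

By Lemma 4(b), we can choose the coordinate so that the coefficients of $P$ are algebraic functions and $z$ is algebraic over $k(\lambda)$. By linear disjointness, only finitely many elements of $M$, all algebraic over $\mathbb C(\lambda)$, are needed to write $a$ and $b$. Thus there is a compact Riemann surface $\Gamma$, whose function field $L$ contains the coefficients of $P$, such that
$$a^2-b^2P=4,\qquad a,b\in k\otimes L. \tag{3.3}$$
In particular, the zeros and poles of $z$ on the double cover $p^2=P$ lie over points of $\Gamma$ that do not depend on $H$. At the branch points $z=\pm1$.

Let $V\subset L$ be the span of the coefficients of $P$, of dimension $m+1\geq2$. It maps $\Gamma$ onto a nondegenerate curve $\Gamma_0\subset\mathbb P^m$, and $P$ defines a general hyperplane. The normalized function $z$ is determined up to sign by its divisor, so it depends on $H$ only through this hyperplane. We may therefore take $H$ to be linear coordinates on $V$.

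For $\alpha\in\Gamma_0$, let $P(\alpha)$ be the linear form on $V$ given by evaluation at $\alpha$, defined up to a constant. Over a point of $\Gamma$ lying above $\alpha$, a zero of $z$ and the opposite pole correspond to the two values of $\sqrt{P(\alpha)}$. Only finitely many $\alpha$ occur, and their linear forms are pairwise non-proportional.

Choose an automorphism of $k$ over $\mathbb C(H)$ which changes the sign of just one of these square roots. Let $z_\alpha$ be the quotient of $z$ by its image under that automorphism. The divisor of $z_\alpha$ is twice the part of the divisor of $z$ lying over $\alpha$. Hence $z^2=\pm\prod_\alpha z_\alpha$, and each $z_\alpha$ solves an equation (3.1).

We may thus assume that **all zeros and poles of $z$ lie over one point $\alpha$**. Every conjugate of $z$ is then $\pm z$ or $\pm z^{-1}$, according as $\sqrt{P(\alpha)}$ is preserved or reversed.

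### 3.3 Case $m=1$

Choose the coordinate $\lambda$ on $\Gamma_0=\mathbb P^1$ so that $\alpha=\infty$. Then
$$p=\phi(\lambda)\sqrt{A-\lambda B}=\phi\sqrt B\;t,\qquad t^2=E-\lambda,\qquad E=A/B,$$
where $\phi^2\in L$.

In the variable $p/\sqrt B$, both the double cover and the divisor of $z$ are defined over $\mathbb C(E)$. Hence so is $Z=z^2$. It is a rational function of $t$, with coefficients in $L(\phi)$, and $Z(-t)=1/Z(t)$.

By (3.3), $Z+Z^{-1}$ lies in $\mathbb C(E)\otimes L$. Its poles in $E$ are therefore constants $\beta_i$, and the zeros and poles of $Z$ are at $t=\pm t_i$. This gives
$$Z=\pm\prod_i\Bigl(\frac{t_i-t}{t_i+t}\Bigr)^{N_i}.$$
Comparing $d\log Z=2c(p)\,d\lambda$ with (3.2), we find
$$\frac{c(A-\lambda B)}{\sqrt B}\,\phi=\sum_i\frac{N_i}{t_i}.$$
The first factor has degree at most one in $\lambda$. It is independent of $H$, because the other two are. Calling it $w$, we obtain row II.

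### 3.4 Case $m\ge2$

For general complex $P$, we regard $z$ as a meromorphic function on the double cover and continue it analytically with $P$. When $P$ moves along a path to a general tangent hyperplane of $\Gamma_0$, pairs of branch points merge at general points of $\Gamma$. The cycle over an arc that shrinks with such a pair is a *vanishing cycle*. All paths are allowed.

**Lemma 5.** *Let $Z\in kL(p)$ satisfy $Z\sigma(Z)=1$, with zeros only over points of $\Gamma$ independent of $H$. If $Z$ has winding number zero along every vanishing cycle, then $Z$ is constant.*

*Proof.* Suppose that $Z$ has a zero over $o\in\Gamma$. Then $o$ is not a branch point, so the least order at $o$ of an element of $V$ is even. Let $s_0\in V$ have this order. Since $\dim V\ge3$, there are $s_1,s_2\in V$ and a local parameter $u$ such that
$$s_1/s_0=u^\mu,\qquad s_2/s_0=u^\nu+\cdots,\qquad 0<\mu<\nu .$$

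Take $P$ near $s_2-\varepsilon s_1+\varepsilon^{\nu/(\nu-\mu)}\delta\, s_0$, and put $u=\varepsilon^{1/(\nu-\mu)}x$. For small $\varepsilon>0$, the double cover over $|x|\le2$ is a small perturbation of
$$y^2=x^\nu-x^\mu+\delta .$$

For small $\delta>0$ there are $\mu$ inner branch points near $0$, one of them positive, and a branch point near $1$. As $\delta$ increases, the real segment between these two positive points shrinks to a nondegenerate critical point. It therefore carries a vanishing cycle. A small perturbation of the path makes the limiting hyperplane general.

Now let small $\delta$ turn repeatedly around $0$. The inner points are permuted cyclically, the end of the segment is dragged with them, and the cycle remains a vanishing cycle. Two consecutive cycles differ by the cycle over the circular arc joining two consecutive inner points. So $Z$ has winding number zero over each of these $\mu$ arcs.

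With suitable signs, the sum of these $\mu$ cycles is the difference of the boundaries of the two sheets over the inner disc. The winding number of $Z$ along this difference is twice the order of its zero over $o$. This is a contradiction. ∎

Thus $z$ has nonzero winding number along some vanishing cycle. Let $P$ tend to the corresponding tangent hyperplane $P_0$. The functions $a$ and $b$ in (3.3) vary in fixed finite-dimensional subspaces of $L$.

If $a$ stayed bounded, then $z$ would be close to $\pm1$ on the shrinking cycle, because $a=\pm2$ at the branch points. The winding number would then be zero. So $a$ is unbounded. Dividing (3.3) by $\|a\|^2$ and passing to a subsequence gives
$$a_0^2=b_0^2P_0,\qquad a_0\ne0 .$$
Hence $P_0$ is a square in $L$.

A general tangent hyperplane meets $\Gamma_0$ in one double point and $\deg\Gamma_0-2$ simple points, all outside any prescribed finite set. These simple points would give simple zeros of $P_0$ on $\Gamma$. Therefore $\deg\Gamma_0=2$, and $\Gamma_0$ is a plane conic.

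Parametrize the conic by $\lambda$, with $\alpha=\infty$. Since $P_0$ is a square, we have
$$p=\phi\,y,\qquad y^2=f\lambda^2+g\lambda+h,\qquad \phi\in L .$$
We compare $z$ with
$$z_0=\frac{2f\lambda+g+2\sqrt f\,y}{\sqrt{g^2-4fh}},\qquad z_0\,\sigma(z_0)=1 .$$

Take $y^2=(\lambda-x)^2-\varepsilon$ with $\varepsilon$ small. The vanishing cycles are small circles about the points $\tilde x\in\Gamma$ over $x$, on the branch $y\approx\lambda-x$. Along each of them $z_0$ has winding number 1. Let $N(\tilde x)$ be the winding number of $z$.

As $\tilde x$ moves, $\sqrt f=1$ stays fixed, so $z$ is single-valued up to sign. Hence $N(\tilde x)$ is a locally constant function on $\Gamma$ minus a finite set. That set is connected, so $N$ is constant.

Up to sign, $z$ and $z_0$ are both inverted exactly when $\sqrt f$ is reversed. Consequently $zz_0^{-N}$ has winding number zero along all vanishing cycles. By Lemma 5, $z=\pm z_0^N$, and $N\neq0$. Equation (3.1) becomes
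$$c(f\lambda^2+g\lambda+h)\,\phi=2N\sqrt f .$$
So $w=1/\phi$ is a polynomial in $\lambda$ of degree at most two, and it is independent of $H$. This is row III, and Proposition 3 is proved. ∎

### 3.5 Integrals of motion

Call $c$ *admissible* for the $j$-th relation if $c(p_j)\,dq_j$ is a rational linear combination of the differentials $d\log z$ of its elementary factors. For a relation outside the table this means $c(P_j)=0$.

**Proposition 4.** *Locally, the largest rank of an addition law whose group is a torus equals the dimension over $\mathbb Q$ of the space of rows $c$ that satisfy $c(H_1)=0$ and are admissible for every relation. The system has at least this many additional independent polynomial integrals.*

*Proof.* By Proposition 3, the rank does not exceed this dimension.

Conversely, take $s$ such rows that are independent over $\mathbb Q$, and clear denominators. Each row gives an integral $z_1\cdots z_n$, where $z_j$ solves (3.1) for the $j$-th relation. Together these integrals define a point of $\mathbb G_m^s$, whose closure is a coset of a subtorus by Lemma 2(b).

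A nontrivial character constant on this coset would give an integer relation between the rows. So the subtorus is all of $\mathbb G_m^s$, and we have an addition law of rank $s$. Now apply Proposition 2(a). ∎

**Example 1.** The Ansatz of [1] is
$$\mu=u(q)p,\qquad \lambda=v(q),\qquad \mu^2=f\lambda^2+g\lambda+h,$$
with $uv'$ a quadratic polynomial in $v$. For independent $f,g,h$ this is row III, with $w=uv'$. Thus, in every dimension, this Ansatz is forced on each relation that enters a logarithmic law and whose coefficients span more than two dimensions.

Row II with $B=w=1$ describes the relation $p^2=A-U(q)$, where $U$ is defined by
$$q=-2\sum_iN_i\sqrt{\beta_i-U}.$$
One term gives the oscillator, and two terms with equal $N_i$ give the singular oscillator. Algebraic potentials with low-order ladder functions were studied in [15].

With $l$ terms in row II, the square of the sum has degree $2^{l-1}$ over $\mathbb C(\lambda)$. The Ansatz of [1] allows degree at most two, so it misses all cases with $l\ge3$.

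## 4 Other addition theorems

**Example 2.** The exception for vector groups in Proposition 2(b) is necessary. Let
$$p_j^2=H_1+\sum_{i\ge2}H_i\,e^{a_iq_j},$$
with distinct nonzero $a_i$. The row $c=\sum_{i\geq2}a_iH_i\,\partial/\partial H_i$ satisfies $c(p_j)=\partial_jp_j$. This is an addition law with $G=\mathbb G_a$ and $\gamma=\sum p_j$. If $n\ge3$ and $a_2/a_3$ is irrational, no change of coordinate makes the relations algebraic.

**Example 3.** Prym varieties over curves of every genus $g\ge2$ also occur. We use Hitchin's spectral curves [16]. Let $\Gamma$ have genus $g$, fix $o\in\Gamma$, and put $n=3g-1$. Let $S_2,\dots,S_n$ be a basis of the quadratic differentials with at most a simple pole at $o$, and let $S_1$ have a double pole there. Take $q_j$ to be local coordinates at $n$ general points, and set
$$(p_j\,dq_j)^2=\sum_iH_iS_i(q_j).$$

The double cover has $4g-2$ branch points, so its Prym variety has dimension $3g-2=n-1$. The forms $S_i/(p\,dq)$ with $i\ge2$ are a basis of its holomorphic differentials. The Abel–Prym map is therefore an addition law of rank $n-1$, and this geodesic flow has $2n-1$ independent algebraic integrals.

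## 5 Conclusion

For analytic Stäckel systems, the addition theorems account for all integrals algebraic in the momenta. For the logarithmic addition theorem, the completeness statement of [1] for $n=2$ and cubic integrals is extended to a complete list of separated relations, valid in all dimensions and degrees and without an Ansatz.

We have not listed the relations that carry a vector group or a group with an abelian part. Examples 2 and 3 show that such lists must contain transcendental relations and curves of arbitrarily large genus.
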